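\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\bP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\mm{\mathbf{m}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ord{\operatorname{ord}}
\renewcommand\phi{\varphi}

\begin{document}

\title{Likely intersections with hypersurfaces for polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saleh and Yap asked when the iterates of a subvariety $V$ meet a subvariety
$W$ of complementary dimension in a Zariski-dense subset of $W$, and treated
pairs of polynomials acting on $\bP^1\times\bP^1$. We prove density for every
polarized endomorphism of a smooth complex projective variety and every
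non-exceptional hypersurface $W$, as soon as the orbit of $V$ is dense and
meets $W$ properly once. On $\bP^N$ we also find the asymptotic number of
distinct intersections with the iterates of a curve. This gives Vojta's
truncated inequality along the orbit, outside a set of times of density zero.
\end{abstract}

\maketitle

\section{Introduction}

In this article we answer a question of Saleh and Yap
\cite[Question 1.10]{SY} for polarized endomorphisms and non-exceptional
hypersurfaces, in every dimension. A subvariety $E$ is \emph{totally periodic}
for a map $f$ if $f^{-p}(E)=E$ for some $p\ge1$. On projective space the result
is as follows; the general form is Theorem~\ref{precise} together with
Corollary~\ref{higher}.

\begin{theorem}\label{main}
Let $f$ be an endomorphism of $\bP^N_\C$ of degree at least $2$, where
$N\ge2$. Let $V$ be a subvariety of positive dimension with Zariski-dense
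orbit, and let $W$ be a hypersurface containing no totally periodic subvariety.
Then $\bigcup_{n\ge0}f^n(V)\cap W$ is Zariski dense in $W$.
\end{theorem}

The problem goes back to Silverman's theorem \cite{Sil93} that a wandering
orbit of a rational function over a number field contains only finitely many
points which are $S$-integral relative to a non-exceptional point. On the
arithmetic surface, this says that the iterates of one curve keep meeting a
second curve in new points. Saleh and Yap ask for the geometric analogue. Given
an endomorphism $f$ of a variety $X$ and subvarieties $V,W$ with
$\dim V+\dim W\ge\dim X$, under what hypotheses is $\bigcup_n f^n(V)\cap W$
dense in $W$? They pose this both for the union over all $n$
\cite[Question 1.10]{SY} and for the union over a given infinite set of $n$
\cite[Question 1.9]{SY}. Using B\"ottcher coordinates, they prove such a
statement for curves in $\bP^1\times\bP^1$ under a pair of polynomials
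\cite[Theorem 1.7]{SY}.

B\'ezout's theorem provides many intersections, but it counts them with
multiplicity. One has to exclude that they all lie in a smaller subvariety of
$W$, or that they come from a few tangencies of very high order. There is no
purely local bound for this purpose: Gignac \cite{GigArnold} showed that local
intersection multiplicities can grow arbitrarily fast under iteration of a
germ. In Diophantine language the two problems concern greatest common divisors
and truncated counting functions along an orbit, and they are usually
approached through Vojta's conjectures; see \cite{Sil05,Sil13,GNT}.

We now give the precise statement. Let $X$ be a smooth complex projective
variety of dimension $N\ge2$. An endomorphism $f$ of $X$ is \emph{polarized} if
$f^*L\simeq L^q$ for some ample line bundle $L$ and some integer $q\ge2$. Given
an irreducible curve $C\subset X$, we call a closed subset of $X$
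\emph{admissible} if it contains no totally periodic subvariety which meets
$\bigcup_n f^n(C)$. The \emph{density} of a set $A\subset\N$ always means its
upper Banach density $\limsup_{b-a\to\infty}\#(A\cap[a,b))/(b-a)$.

\begin{theorem}\label{precise}
Let $f$ be a polarized endomorphism of $X$, let $C$ be an irreducible curve
with Zariski-dense orbit, and let $W$ be an admissible irreducible
hypersurface. The following statements are equivalent:
\begin{itemize}
\item[(1)] $f^n(C)\cap W$ is finite and non-empty for some $n\ge0$;
\item[(2)] $W\cdot f^n_*C\ne0$ for some $n\ge0$;
\item[(3)] the union of those sets $f^n(C)\cap W$ which are finite is Zariski
dense in $W$.
\end{itemize}
Moreover, if $A\subset\N$ has positive density and
$\inf_{n\in A}q^{-n}\,W\cdot f^n_*C>0$, then the union in \textup{(3)} is
already dense when taken over $n\in A$.
\end{theorem}

The condition on the infimum is automatic when $W$ is ample. Admissibility
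cannot be dropped. For $f=[x^2:y^2:z^2]$, the iterates of the line $y=2x$ are
dense in $\bP^2$, and they meet the line $y=3x$ only at the totally invariant
point $[0:0:1]$. Totally periodic subvarieties are also the obstruction to the
equidistribution of preimages of hypersurfaces \cite{FJ,DS}. An endomorphism of
$\bP^N$ has only finitely many of them, and a general one has none except
$\bP^N$ itself \cite{DS}.

We do not treat $W$ of codimension at least two, or sets of times of density
zero. In particular Theorem~\ref{precise} does not contain
\cite[Theorem 1.7]{SY}, which allows any infinite set of times, as well as
polynomials of different degrees and some non-admissible curves.

The main step of the proof shows that almost all multiple intersections are
forced by the ramification of $f$. On $\bP^N$ this gives an exact count. For a
reduced hypersurface $W$ and a map $f$ of degree $q$, put
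$$\deg_f(W):=\lim_{k\to\infty}\frac{\deg f^{-k}(W)}{q^k},$$
where $f^{-k}(W)$ has its reduced structure; the sequence is non-increasing.
Let $\Gamma$ be the normalization of $C$, and let $\phi_n\colon\Gamma\to X$ be
the map induced by $f^n$.

\begin{theorem}\label{count}
Let $f$ be an endomorphism of $\bP^N$ of degree $q\ge2$, let $C$ be an
irreducible curve with Zariski-dense orbit, and let $W$ be an admissible
reduced hypersurface. For every $\epsilon>0$, the inequality
$$\left|\frac{\#\phi_n^{-1}(W)}{q^n\deg C}-\deg_f(W)\right|<\epsilon$$
holds for all $n$ outside a set of density zero. Moreover $\deg_f(W)>0$ and
$\deg_f(W)\ge\deg W-N-1$.
\end{theorem}

The number $q^n\deg C$ is the height of $\phi_n$ as a point of $\bP^N$ over
$\C(\Gamma)$. So the last bound gives, at these points of the orbit, the
inequality with truncated counting function conjectured by Vojta \cite{Vojta}.

\medskip
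\noindent{\bf Outline of the article.}
We work with many preimages of a subvariety at once. In codimension two, the
number of conditions imposed on a section is quadratic in the order of
vanishing, while the number of zeros obtained on a curve is linear. With $m$
preimages this saves a factor $\sqrt m$; see Lemma~\ref{aux}. Bounding greatest
common divisors by counting sections is a standard device, applied to orbits by
Matsuzawa \cite{Mat}. In Section~\ref{codim two} we deduce that the orbit has
negligible contact with admissible sets of codimension at least two. In
Section~\ref{tangencies} we repeat the argument on the bundle of tangent lines.
The idea of viewing multiple zeros as common zeros of a function and its
derivative is taken from \cite{CZ,NWY}; we also use the tautological inequality
of \cite{McQ} and the logarithmic forms of Darboux and Jouanolou \cite{Jou}.
The theorems above are proved in Section~\ref{proofs}.

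\section{Orders of contact along an orbit}

In this section we introduce the averages used throughout, and prove the basic
inequality for them. Until the end of the proof of Theorem~\ref{count}, we fix
$X,f,L,q$ as above, with $L$ very ample, and an irreducible curve $C$ with
Zariski-dense orbit. We write $C_n=f^n(C)$ and $\delta=L\cdot C$, so that
$\deg\phi_n^*L=\delta q^n$.

\subsection{Admissible sets}
The map $f$ is finite and flat of degree $q^N$. Subvarieties are closed and
irreducible, and a subvariety $Z$ is \emph{periodic} if $f^p(Z)=Z$ for some
$p\ge1$. If $f^{-p}(E)=E$, then $f(E)=f^{-(p-1)}(E)$ is again totally periodic.
Hence the preimage of an admissible set is admissible. The same is clear for
closed subsets and finite unions.

\subsection{Invariant means}\label{means}
An \emph{invariant mean} is a positive, shift-invariant linear functional
$\mm$ on bounded real sequences, with $\mm(1)=1$. We write $\mm(A)$ for the
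mean of the indicator function of $A$. It is standard that $A$ has positive
density if and only if $\mm(A)>0$ for some invariant mean.

From now on we fix an arbitrary invariant mean $\mm$. It is given by a Radon
probability measure on the compact space of ultrafilters $\omega$ on $\N$:
\begin{equation}\label{integral}
\mm(u)=\int\lim_\omega u_n\;d\mm(\omega).
\end{equation}
The integrand is continuous. So if $u\ge0$ and $\mm(u)=0$, then
$\lim_\omega u_n=0$ for every $\omega$ in the support of $\mm$.

The next lemma is a case of the results of \cite{BGT,GigNoeth}.

\begin{lemma}\label{generic}
For every closed set $Z\ne X$ we have $\mm(\{n:C_n\subset Z\})=0$.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal counterexample and let $A=\{n:C_n\subset Z\}$. The
translates of $A$ all have the same positive mean, so $\mm(A\cap(A-k))>0$ for
some $k\ge1$. By minimality $Z\cap f^{-k}(Z)=Z$, that is, $f^k(Z)\subset Z$.
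Then all but finitely many $C_n$ lie in $Z\cup\dots\cup f^{k-1}(Z)$, and the
orbit of $C$ is not dense.
\end{proof}

\subsection{Orders of contact}
Let $I\ne0$ be a coherent ideal sheaf on $X$. For $x\in\Gamma$, let
$\ord_{n,x}(I)$ be the order of vanishing at $x$ of the ideal generated by $I$
under $\phi_n$. It takes products of ideals to sums, and sums of ideals to
minima. Put
$$h_n(I):=q^{-n}\sum_{x\in\Gamma}\ord_{n,x}(I),\qquad
\beta(I):=\mm\big((h_n(I))_n\big).$$
Here and below we ignore the $n$ for which such an expression is infinite; by
Lemma~\ref{generic} they form a set of mean zero. If $I\otimes L^b$ is globally
generated, then $h_n(I)\le b\delta$, so $\beta(I)$ is defined. Writing $f^*I$
for the inverse image ideal, we have
\begin{equation}\label{shift}
\ord_{n,x}(f^{k*}I)=\ord_{n+k,x}(I).
\end{equation}

We call a closed set $Z\ne X$ \emph{negligible} if $\beta(I_Z)=0$. Closed
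subsets and finite unions of negligible sets are negligible. By the
Nullstellensatz, $\beta(I)=0$ whenever the zero set of $I$ is negligible.

\subsection{An auxiliary section}

\begin{lemma}\label{aux}
Let $Y$ be a smooth projective variety of dimension $r\ge2$, with a very ample
line bundle $H$. Let $I_1,\dots,I_m$ be ideal sheaves whose zero sets have
codimension at least two, and let $b_j\ge1$ be integers such that
$I_j\otimes H^{b_j}$ is globally generated. Then there is a closed set
$\Sigma\ne Y$ such that every morphism $\psi\colon\Gamma\to Y$ with
$\psi(\Gamma)\not\subset\Sigma$ satisfies
$$\sum_{x\in\Gamma}\max_{1\le j\le m}\frac{\ord_x(\psi^*I_j)}{b_j}
\le 2r\sqrt m\,\deg\psi^*H.$$
\end{lemma}

\begin{proof}
For each $j$, choose two sections of $I_j\otimes H^{b_j}$ whose divisors have
no common component. They generate an ideal $J_j\subset I_j$, which defines a
complete intersection $Z_j$ of codimension two and degree $b_j^2(H^r)$. We have
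$$J_j^i/J_j^{i+1}\simeq\big(H^{-ib_j}|_{Z_j}\big)^{\oplus(i+1)}.$$
Let $t=\lceil r\sqrt m\,\rceil$, and let $D$ be a large multiple of all the
$b_j$. The sections of $H^{tD}$ lying in $J_j^{D/b_j}$ form a subspace of
codimension at most
$$\sum_{0\le i<D/b_j}(i+1)\,h^0(Z_j,H^{tD})
=\frac{(H^r)\,t^{r-2}}{2\,(r-2)!}D^r+o(D^r).$$
On the other hand $h^0(Y,H^{tD})=(H^r)t^rD^r/r!+o(D^r)$, and
$t^2>mr(r-1)/2$. So some non-zero section $\sigma$ of $H^{tD}$ lies in
$I_j^{D/b_j}$ for every $j$. Take for $\Sigma$ its zero set, and count the
zeros of $\psi^*\sigma$.
\end{proof}

To pass from the maximum to the sum we use the inequality
\begin{equation}\label{maxmin}
\sum_j u_j\le\max_j u_j+\sum_{i<j}\min(u_i,u_j),
\end{equation}
valid for non-negative real numbers $u_1,\dots,u_m$.

\section{Subvarieties of codimension at least two}\label{codim two}

The goal of this section is the following estimate.

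\begin{theorem}\label{gcd}
Every admissible closed set of codimension at least two is negligible.
\end{theorem}

The delicate case is that of a periodic subvariety $Z$, because infinitely many
of its preimages contain $Z$. We prepare for it first.

\subsection{Sections vanishing along a periodic subvariety}
Let $Z\ne X$ be a subvariety with $g(Z)=Z$, where $g=f^p$, and put $Q=q^p$. Let
$(R,\fm)$ be the local ring of $X$ at the generic point $\eta$ of $Z$. For an
ideal $\fb$ of $R$, we write $g^*\fb$ for the ideal of $R$ generated by its
pull-back. Define
$$\fb_k:=\sum_{i=0}^k(g^{i*}\fm)^{Q^{k-i}},\qquad\text{so that}\quad
\fb_0=\fm,\quad\fb_k=g^*\fb_{k-1}+\fm^{Q^k}.$$

\begin{lemma}\label{small}
Suppose that $g^{-1}(Z)\ne Z$. There is $\theta\in(0,1)$ such that for every
large $k$, some non-zero section of $L^D$ with $D\le\theta^kQ^k$ has its germ
at $\eta$ in $\fb_kL^D_\eta$.
\end{lemma}

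\begin{proof}
Let $\chi(\fb,D)$ be the dimension of the image of $H^0(X,L^D)$ in
$L^D_\eta/\fb L^D_\eta$. It is non-decreasing in $D$.

Let $\mathcal E=g_*\cO_X$. Its stalk $B=\mathcal E_\eta$ is a free $R$-algebra
of rank $Q^N$. For an ideal $\fb$ with $\fm^M\subset\fb\subset\fm$, the
Artinian ring $B/\fb B$ is a product indexed by the points of $g^{-1}(\eta)$.
We write
$$B/\fb B=(R/g^*\fb)\times B'_\fb,$$
where the first factor corresponds to $\eta$. This factor is a direct summand
of a free $R/\fb$-module, so it is free, of a rank $\rho\ge1$ independent of
$\fb$. Since $g$ is flat, every component of $g^{-1}(Z)$ dominates $Z$. Thus
$B'_\fb\ne0$, and $\rho<Q^N$.

Choose $u\in B$ with image $(1,0)$ in $B/\fm B$. Choose also an $R$-linear map
$\xi\colon B\to R^\rho$ whose reduction modulo $\fm$ is bijective on the first
factor. By Nakayama's lemma, its reduction modulo $\fb$ is bijective on the
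first factor as well. The image of $u^M$ in $B/\fb B$ is a unit in the first
factor and zero in the second. Hence, for $\sigma\in B$,
\begin{equation}\label{test}
\sigma\text{ vanishes in }R/g^*\fb\quad\Longleftrightarrow\quad
\xi(u^M\sigma)\in\fb R^\rho.
\end{equation}
There are $a\ge1$ and $w\in H^0(X,L^a)$, not vanishing at $\eta$, such that
$wu$ extends to a section of $\mathcal E\otimes L^a$ and $w\xi$ extends to a
homomorphism $\mathcal E\to(L^a)^{\oplus\rho}$. They do not depend on $\fb$.
Then $\sigma\mapsto(w\xi)((wu)^M\sigma)$ is a linear map
$$H^0(X,L^{QD})=H^0(X,\mathcal E\otimes L^D)\longrightarrow
H^0(X,L^{D+(M+1)a})^{\oplus\rho},$$
and \eqref{test} gives
$$\chi(g^*\fb,QD)\le\rho\,\chi\big(\fb,D+(M+1)a\big).$$

Apply this with $\fb=\fb_{k-1}$ and $M=Q^{k-1}$. For every integer $t\ge1$ we
get $\chi(\fb_k,Q^kt)\le\rho\,\chi(\fb_{k-1},Q^{k-1}(t+2a))$, and by induction
$$\chi(\fb_k,Q^k)\le\rho^k\chi(\fm,1+2ak)=O(\rho^kk^N).$$
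Choose $\theta\in(0,1)$ with $\rho<(\theta Q)^N$, and let
$D=\lfloor\theta^kQ^k\rfloor$. For large $k$ we have
$h^0(X,L^D)>\chi(\fb_k,Q^k)\ge\chi(\fb_k,D)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{gcd}}
We argue by induction on the dimension. Let $Z$ be an admissible subvariety of
dimension $s\le N-2$, and assume that all admissible sets of smaller dimension
are negligible. Put $I=I_Z$ and $\beta=\beta(I)$. Let $p$ be a period of $Z$ if
$Z$ is periodic, and let $p=1$ otherwise. With $g=f^p$ and $Q=q^p$, define
$$\lambda_k(n,x):=q^{-n}Q^{-k}\ord_{n,x}(g^{k*}I).$$
For a function $\Lambda$ of $(n,x)$, we write $\langle\Lambda\rangle$ for the
mean of the sequence $\sum_x\Lambda(n,x)$. By \eqref{shift} we have
$\lambda_k(n,x)=\lambda_0(n+pk,x)$. So the bracket of an expression in the
$\lambda_k$ is unchanged when all the indices are shifted; in particular
$\langle\lambda_k\rangle=\beta$.

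If $I\otimes L^b$ is globally generated, so is $g^{k*}I\otimes L^{bQ^k}$. By
Lemmas~\ref{generic} and~\ref{aux} and by \eqref{maxmin}, every set
$S\subset\N$ with $m$ elements satisfies
\begin{equation}\label{basic}
m\beta\le c\sqrt m+\sum_{\substack{j,k\in S\\ j<k}}
\langle\min(\lambda_j,\lambda_k)\rangle,\qquad c=2Nb\delta.
\end{equation}

Suppose first that $Z$ is not periodic. For $j<k$ the admissible set
$f^{-j}(Z)\cap f^{-k}(Z)$ has dimension less than $s$, since a component of
dimension $s$ would be mapped onto $Z$ by both $f^j$ and $f^k$. So it is
negligible, and the last sum in \eqref{basic} vanishes. Letting $m\to\infty$
gives $\beta=0$. Thus every non-periodic admissible subvariety of dimension $s$
is negligible.

If $Z$ is totally periodic, then it meets no $C_n$, and $\beta=0$. There
remains the case where $g(Z)=Z$ and $g^{-1}(Z)\ne Z$.

Let $\sigma$ be a section given by Lemma~\ref{small}. The ideal sheaf
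$\mathcal B_k=\sum_{i\le k}(g^{i*}I)^{Q^{k-i}}$ has zero set $Z$, and its stalk
at $\eta$ is $\fb_k$. So the ideal of functions which multiply $\sigma$ into
$\mathcal B_k\otimes L^D$ vanishes only on a proper closed subset of $Z$, and
that subset is negligible. Hence $\beta(\mathcal B_k)\le D\delta$. As
$q^{-n}\ord_{n,x}(\mathcal B_k)=Q^k\min_{i\le k}\lambda_i(n,x)$, we obtain
\begin{equation}\label{decay}
\Big\langle\min_{0\le i\le k}\lambda_i\Big\rangle\le\delta\theta^k
\qquad\text{for all large }k.
\end{equation}

Next, choose $e\ge1$ with $\fm^e\subset g^*\fm$. The zero set of the ideal
$(g^*I:I^e)$ lies in $g^{-1}(Z)$ and does not contain $Z$. A component of
dimension $s$ of this set is mapped onto $Z$ by $g$ and differs from $Z$, so it
is not periodic. The set is therefore negligible. It follows that the functions
$\epsilon_i=\max(\lambda_{i+1}-e\lambda_i,0)$ satisfy
$\langle\epsilon_i\rangle=0$.

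Fix $t\ge1$ with $e\theta^t<1$. Every integer in $[0,t\ell]$ is followed within
$\ell$ steps by a multiple of $\ell$ in the same interval. Therefore
$$\min_{0\le j\le t}\lambda_{j\ell}\le
e^\ell\Big(\min_{0\le i\le t\ell}\lambda_i+\sum_{i<t\ell}\epsilon_i\Big),$$
and \eqref{decay} gives, for large $\ell$,
\begin{equation}\label{progression}
\Big\langle\min_{0\le j\le t}\lambda_{j\ell}\Big\rangle
\le\delta(e\theta^t)^\ell\longrightarrow0\qquad(\ell\to\infty).
\end{equation}

Now fix $m\ge2$ and $\epsilon>0$. By Szemer\'edi's theorem \cite{Sze}, there is
$M\ge m$ such that every subset of $\{1,\dots,M\}$ with more than $\epsilon M$
elements contains an arithmetic progression with $t+1$ terms. For non-negative
$u_1,\dots,u_M$ this gives
$$\sum_{i\ne j}\min(u_i,u_j)\le\epsilon M\sum_iu_i+M^2\sum_P\min_{i\in P}u_i,$$
where $P$ runs over these progressions. Indeed, this is clear when all $u_i$
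are $0$ or $1$, and the general case follows by applying it to the indicator
functions of the sets $\{i:u_i>v\}$ and integrating over $v>0$. Taking
$u_i=\lambda_{i\ell}$ and using \eqref{progression}, we find
$$\limsup_{\ell\to\infty}\sum_{i\ne j}
\langle\min(\lambda_{i\ell},\lambda_{j\ell})\rangle\le\epsilon M^2\beta.$$
Average \eqref{basic} over all $m$-element subsets $S$ of
$\{\ell,2\ell,\dots,M\ell\}$, and let $\ell\to\infty$. The result is
$$m\beta\le c\sqrt m+\binom m2\frac{\epsilon M^2\beta}{M(M-1)}
\le c\sqrt m+\epsilon m^2\beta.$$
Letting $\epsilon\to0$ and then $m\to\infty$, we conclude that $\beta=0$. \qed

\section{Tangencies with a hypersurface}\label{tangencies}

In this section we show that the orbit has few multiple intersections with the
high preimages of a hypersurface. Let $W$ be an admissible irreducible
hypersurface which is not periodic, and let $B_k$ be the reduced divisor
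$f^{-k}(W)$. The $B_k$ are admissible and have degree $O(q^k)$. No two of them
have a common component, so $B_j\cap B_k$ is negligible for $j\ne k$, by
Theorem~\ref{gcd}. Put
$$\tau_{n,k}:=q^{-n-k}\sum_{x\in\Gamma}
\max\big(\ord_x(\phi_n^*B_k)-1,\,0\big).$$
These numbers are uniformly bounded, since $\tau_{n,k}\le h_{n+k}(I_W)$.

\begin{theorem}\label{transversal}
The mean of the sequence $(\tau_{n,k})_n$ tends to $0$ as $k\to\infty$.
\end{theorem}

By \eqref{integral} and dominated convergence, it is enough to prove that
\begin{equation}\label{goal}
\lim_{k\to\infty}\lim_\omega\tau_{n,k}=0
\end{equation}
for every ultrafilter $\omega$ in the support of $\mm$. We fix such an
$\omega$. In the rest of this section, ``almost all $n$'' means all $n$ in a set
belonging to $\omega$, and constants may depend on $\omega$. By
Section~\ref{means}, a given closed set $Z\ne X$ contains $C_n$ for almost no
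$n$, and $\lim_\omega h_n(I)=0$ if the zero set of $I$ is negligible.

\subsection{Lifting the orbit}
Let $\pi\colon P\to X$ be the bundle of tangent lines, with its tautological
quotient $\pi^*\Omega_X\to\cO(1)$. The image of
$\phi_n^*\Omega_X\to\Omega_\Gamma$ is $\Omega_\Gamma(-R_n)$ for an effective
divisor $R_n$. This defines a lift $\phi_n'\colon\Gamma\to P$ with
$(\phi_n')^*\cO(1)=\Omega_\Gamma(-R_n)$. Choose $a$ such that
$\cO(1)\otimes\pi^*L^a$ is ample. Its degree on $\phi_n'$ is
$$\deg\Omega_\Gamma-\deg R_n+a\delta q^n\ge0,$$
so both this degree and $\deg R_n$ are $O(q^n)$.

Let $Y_0$ be the smallest closed subset of $P$ which contains
$\phi_n'(\Gamma)$ for almost all $n$. It is irreducible because $\omega$ is an
ultrafilter, and it maps onto $X$. Let $Y\to Y_0$ be a projective resolution of
singularities; we keep the notation $\pi$ and $\cO(1)$ on $Y$. For almost all
$n$, the map $\phi_n'$ lifts to $\psi_n\colon\Gamma\to Y$. A given proper
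closed subset of $Y$ contains $\psi_n(\Gamma)$ for almost no $n$.

Let $r=\dim Y\ge2$, and let $H$ be very ample on $Y$. The pull-back of an ample
bundle on $P$ is big, so some multiple of it exceeds $H$ by an effective
divisor. Hence
\begin{equation}\label{degree}
\deg\psi_n^*H=O(q^n)\qquad\text{for almost all }n.
\end{equation}
We define $\ord_{n,x}$ and $h_n$ for ideals and effective divisors on $Y$ by
using $\psi_n$ in place of $\phi_n$.

\subsection{The tangency ideals}
Let $T_k$ be the ideal sheaf on $Y$ generated locally by an equation $F$ of
$B_k$ and by the image of $dF$ in a trivialization of $\cO(1)$. If
$F\circ\phi_n$ vanishes at $x$ to order $\nu\ge1$, then
$\ord_{n,x}(T_k)=\nu-1-\ord_xR_n$. Therefore
\begin{equation}\label{tau}
\tau_{n,k}\le q^{-k}h_n(T_k)+O(q^{-k}).
\end{equation}
Write $T_k=\cO_Y(-E_k)\cdot T_k'$, where $E_k$ is an effective divisor and the
zero set of $T_k'$ has codimension at least two.

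\begin{lemma}\label{generated}
There is an integer $c\ge1$ such that $T_k'\otimes H^{cq^k}$ is globally
generated for all $k$.
\end{lemma}

\begin{proof}
We use the following fact, on $X$ as well as on $Y$. If $E$ is an effective
divisor of degree at most $b$, where $b\ge1$, then both $\cO(E)$ and $\cO(-E)$
become globally generated after a twist by $H^{O(b)}$. Indeed, the classes
$E/b$ lie in a bounded subset of the real N\'eron--Severi space, so that
$c'bH\pm E$ is nef for a fixed $c'$. And the sum of $K_Y+(r+1)H$ and a nef
divisor is globally generated, by Kodaira vanishing and Castelnuovo--Mumford
regularity \cite{Laz}.

So the ideal of $B_k$ is generated by sections $F_\alpha$ of $L^b$, with
$b=O(q^k)$. For $z\in H^0(X,L)$, the expression
$z\,dF_\alpha-bF_\alpha\,dz$ is a section of $\Omega_X\otimes L^{b+1}$, and it
gives a section of $\cO(1)\otimes\pi^*L^{b+1}$ on $Y$. These sections and the
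$F_\alpha$ generate $T_k$. Hence $T_k\otimes H^{b'}$ is globally generated for
some $b'=O(q^k)$. In particular $E_k$ has degree $O(q^k)$. As
$T_k'=T_k\otimes\cO_Y(E_k)$, the fact above finishes the proof.
\end{proof}

The divisor $E_k$ may be non-zero for every $k$. This happens, for instance,
when the $C_n$ and the components of the $B_k$ are tangent lines to one conic.
We show that it does not contribute.

\begin{lemma}\label{darboux}
For all large $k$ we have $\lim_\omega h_n(E_k)=0$.
\end{lemma}

\begin{proof}
Let $X^\circ\subset X$ be a dense open set over which $\pi\colon Y\to X$ is
smooth. Only finitely many prime divisors $E$ of $Y$ are disjoint from
$\pi^{-1}(X^\circ)$. Suppose that one of them occurs in $E_k$, so that
$\pi(E)\subset B_k$. If $\pi(E)$ is a divisor, this happens for only one $k$.
Otherwise $\pi(E)$ is negligible by Theorem~\ref{gcd}, and
$\lim_\omega h_n(E)=0$.

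Let $\mathcal D$ be the set of all other prime divisors occurring in some
$E_k$. If $E\in\mathcal D$ occurs in $E_k$, then $\pi(E)$ is a component of
$B_k$, and a local equation $F$ of $B_k$ is an equation of $E$ at its generic
point.

Let $\mathcal K$ be the kernel of $\pi^*\Omega_X\to\cO(1)$, let $\mathcal N$ be
its image in $\Omega_Y$, and let $\mathcal Q$ be the double dual of
$\Omega_Y/\mathcal N$. By the definition of the lifts, local sections of
$\mathcal N$ pull back to zero under $\psi_n$. At the generic point of
$E\in\mathcal D$, the image of $dF$ in $\cO(1)$ is divisible by $F$, that is,
$dF\in\mathcal K+F\,\pi^*\Omega_X$. Hence the image of $dF/F$ in $\mathcal Q$
is regular at that point.

Let $\mathcal V$ be the complex vector space with basis $\mathcal D$. Suppose
that $\sum a_EE\in\mathcal V$ has zero class in $H^1(Y,\Omega_Y)$. This means
that there is a rational $1$-form $\alpha$, unique up to $H^0(Y,\Omega_Y)$,
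which is locally the sum of $\sum a_E\,dF_E/F_E$ and a regular form; here $F_E$
is a local equation of $E$. The image of $\alpha$ in $\mathcal Q$ is regular in
codimension one, so it is a global section. The spaces $H^1(Y,\Omega_Y)$ and
$H^0(Y,\mathcal Q)$ are finite-dimensional. So there is a subspace
$\mathcal V_0\subset\mathcal V$ of finite codimension on which $\alpha$ exists
and can be chosen with zero image in $\mathcal Q$. Such an $\alpha$ is a
section of $\mathcal N$ over a dense open set, and then $\psi_n^*\alpha=0$ for
almost all $n$. Taking residues, we see that each element of $\mathcal V_0$
satisfies, for almost all $n$,
\begin{equation}\label{residue}
\sum_Ea_E\ord_{n,x}(E)=0\qquad\text{for every }x\in\Gamma.
\end{equation}

Choose $G_1,\dots,G_t\in\mathcal D$ spanning $\mathcal V/\mathcal V_0$. Let $k$
be so large that $B_k$ contains no $\pi(G_i)$, and let $E\in\mathcal D$ occur
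in $E_k$. By \eqref{residue} there is $c_E\ge1$ such that
$\ord_{n,x}(E)\le c_E\max_i\ord_{n,x}(G_i)$ for almost all $n$ and all $x$ (the
maximum being $0$ if $t=0$). It follows that
$$\ord_{n,x}(E)\le c_E\sum_i\min\big(\ord_{n,x}(E),\ord_{n,x}(G_i)\big)
\le c_E\sum_i\ord_{n,x}\big(I_{\pi(E)}+I_{\pi(G_i)}\big).$$
The sets $\pi(E)\cap\pi(G_i)$ are admissible of codimension at least two. By
Theorem~\ref{gcd} they are negligible, so $\lim_\omega h_n(E)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{transversal}}
Put $y_k=q^{-k}\lim_\omega h_n(T_k')$. By \eqref{tau} and Lemma~\ref{darboux},
the limit \eqref{goal} follows if $y_k\to0$.

The ideal $T_k'$ contains the local equations of $B_k$. So for $j\ne k$,
$$\lim_\omega h_n(T_j'+T_k')\le\lim_\omega h_n(I_{B_j}+I_{B_k})=0.$$
Let $S\subset\N$ be finite. By Lemma~\ref{generated} we may apply
Lemma~\ref{aux} to the ideals $T_k'$ for $k\in S$, with $b_k=cq^k$. Together
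with \eqref{maxmin} and \eqref{degree}, this gives
$$\sum_{k\in S}y_k\le c''\sqrt{\#S}$$
with $c''$ independent of $S$. Hence for each $\epsilon>0$ only finitely many
$y_k$ exceed $\epsilon$. \qed

\medskip
The points of $\phi_{n+k}^{-1}(W)$ are those of $\phi_n^{-1}(B_k)$, and so
\begin{equation}\label{distinct}
q^{-n-k}\,\#\phi_{n+k}^{-1}(W)=q^{-n-k}\deg\phi_n^*B_k-\tau_{n,k}.
\end{equation}
To use this formula we need a lower bound for $B_k$.

\begin{lemma}\label{mult}
There is $M\ge1$ such that $f^{k*}W\le MB_k$ for all $k$.
\end{lemma}

\begin{proof}
The multiplicity of $f^{k*}W$ along a component $D$ is the product of the
ramification indices of $f$ along $D,f(D),\dots,f^{k-1}(D)$. These divisors are
distinct, because $W=f^k(D)$ is not periodic. So we may take for $M$ the
product of the ramification indices of $f$ along all its critical components.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

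In this section we deduce the results stated in the introduction. Recall that
everything proved so far holds for every invariant mean.

\begin{proof}[Proof of Theorem~\ref{precise}]
For a divisor $D$ put $a_n(D)=q^{-n}D\cdot f^n_*C$. This sequence is bounded,
because $cL\pm D$ is nef for large $c$. We begin with the last assertion. Let
$A$ have positive density, with $a_n(W)\ge c_0>0$ for $n\in A$. By
Lemma~\ref{generic}, we may remove from $A$ all $n$ with $C_n\subset W$. Choose
$\mm$ with $\mm(A)>0$.

Suppose that $W$ is not periodic. By \eqref{distinct} and Lemma~\ref{mult},
$$q^{-n}\,\#\phi_n^{-1}(W)\ge c_0/M-\tau_{n-k,k}\qquad(n\in A,\ n\ge k).$$
If the sets $C_n\cap W$ for $n\in A$ all lay in a closed set $Z\subsetneq W$,
then the left side would be at most $h_n(I_Z)$. Taking means and letting
$k\to\infty$, Theorem~\ref{transversal} would give
$\beta(I_Z)\ge c_0\,\mm(A)/M>0$. This contradicts Theorem~\ref{gcd}.

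Suppose next that $f^p(W)=W$, and put $Q=q^p$. Since $W$ is admissible and
meets some $C_n$, it is not totally periodic. Hence $f^{p*}W=eW+W'$, where $W'$
is a non-zero effective divisor whose components are admissible and not
periodic. Comparing degrees gives $e<Q$. For $n\ge pJ$ we have
$$a_n(W)=(e/Q)^Ja_{n-pJ}(W)+\sum_{j=1}^Je^{j-1}Q^{-j}a_{n-pj}(W').$$
Fix $J$ so large that the first term is always less than $c_0/2$. Then there
are $j\le J$, a component $W_1$ of $W'$ and a set $A_1\subset A$ of positive
density with $\inf_{n\in A_1}a_{n-pj}(W_1)>0$. By the previous case, the union
of the sets $C_{n-pj}\cap W_1$ for $n\in A_1$ is dense in $W_1$. The map
$f^{pj}$ sends $W_1$ onto $W$, and it sends $C_{n-pj}\cap W_1$ into
$C_n\cap W$. This proves the last assertion.

The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2), say
$a_{n_0}(W)\ne0$. The operator $q^{-1}f^*$ on the real N\'eron--Severi space is
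invertible, maps the nef cone onto itself, and fixes its interior point $L$.
Hence it generates a relatively compact group, and its powers return to any
neighbourhood of the identity with bounded gaps. So the set
$$A=\{n:|a_n(W)-a_{n_0}(W)|<|a_{n_0}(W)|/2\}$$
has positive density. By Lemma~\ref{generic} it contains some $n$ with
$C_n\not\subset W$, and for this $n$ we have $a_n(W)\ge0$. Therefore
$a_{n_0}(W)>0$. The last assertion now applies to $A$ and gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Here $L=\cO(1)$ and $\delta=\deg C$. For an admissible reduced hypersurface
$W$, put $u_n=\#\phi_n^{-1}(W)/(\delta q^n)$ and $\nu(W)=\mm(u)$. Both $\nu$
and $\deg_f$ are multiplied by $q$ when $W$ is replaced by $f^{-1}(W)$. Both
are additive over the components of $W$; for $\nu$ this follows from
Theorem~\ref{gcd}, applied to the intersections of two components.

We claim that $\nu(W)=\deg_f(W)>0$, and we may assume $W$ irreducible. If $W$
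is not periodic, the equality follows from \eqref{distinct} and
Theorem~\ref{transversal}, and the positivity from Lemma~\ref{mult}. If
$f^p(W)=W$, then $W$ is not totally periodic, because it meets $C$. So
$f^{-p}(W)=W\cup W'$, where $W'$ is a non-empty union of non-periodic
hypersurfaces, and
$$(q^p-1)\nu(W)=\nu(W')=\deg_f(W')=(q^p-1)\deg_f(W).$$
This proves the claim.

If $C_n\not\subset W$, then $u_n\le q^{-n}\deg f^{-n}(W)$ by B\'ezout's
theorem, and the right side tends to $\deg_f(W)$. Since $\mm(u)=\deg_f(W)$, the
set of $n$ with $|u_n-\deg_f(W)|\ge\epsilon$ has mean zero. This holds for
every $\mm$, so the set has density zero.

Finally, $f^{k*}W-f^{-k}(W)$ is bounded by the ramification divisor of $f^k$,
which has degree $(N+1)(q^k-1)$. Hence $\deg_f(W)\ge\deg W-N-1$.
\end{proof}

\begin{cor}\label{higher}
Let $f$ be a polarized endomorphism of $X$, and let $V$ be a subvariety of
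positive dimension with Zariski-dense orbit. Let $W$ be an irreducible
hypersurface containing no totally periodic subvariety which meets this orbit.
If some $f^{n_0}(V)$ meets $W$ and is not contained in it, then
$\bigcup_nf^n(V)\cap W$ is Zariski dense in $W$.
\end{cor}

\begin{proof}
Let $k_0\subset\C$ be a countable algebraically closed field over which $X$ and
$f$ are defined. A polarized endomorphism of a projective variety has finitely
many periodic points of each period, and its periodic points are Zariski dense
\cite{Fak}. So every periodic subvariety of $X$ is the closure of a set of
$k_0$-points, and there are only countably many periodic subvarieties.

No $f^n(V)$ lies in a periodic subvariety other than $X$. Hence the same holds
for the iterates of a very general complete intersection curve $C\subset V$
(we take $C=V$ if $V$ is a curve). Let $O$ be the closure of the orbit of $C$.
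The decreasing sequence $f^j(O)$ stabilizes at a closed set whose components
are periodic, and this set contains $f^n(C)$ for large $n$. Thus $O=X$.

The pull-back of $W$ to $V$ by $f^{n_0}$ is a non-zero effective Cartier
divisor, so $W\cdot f^{n_0}_*C>0$. Now apply Theorem~\ref{precise} to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each component of $W$ meets every $f^n(V)$, and does not contain all of them.
So Corollary~\ref{higher} applies to each component.
\end{proof}

\end{document}
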